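\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathpazo}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wM}{\widetilde{M}}
\DeclareMathOperator{\dist}{dist}

\title[Lam\'e equations with finite monodromy]{A short proof of the classification \\ and enumeration of Lam\'e equations \\ with finite monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou, Wang and Wu classified and counted the Lam\'e equations $w''=(n(n+1)\wp(z)+B)w$ with finite monodromy. Their proof uses the Eremenko--Mondello--Panov theory of spherical tori and triangles, followed by an exhaustive search on the Platonic solids.

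We give a short self-contained proof. It also replaces their table of octahedral and icosahedral counts by the single formula $\lceil \frac d6(n(n+1)+a(1-a))\rceil$. Here $a$ is the fractional part of $n$, and $d$ counts factorizations of a cycle into three involutions.

There are two ingredients: (1) the cut locus of the singular point is a tripod, whose leg lengths are known modulo $\pi$ from the monodromy, and (2) a braid move shows that the minimal tripods have average index $1$, so that none of them has to be computed.
\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction and statement of the theorem}

\subsection{Algebraic solutions and spherical polygons}
A second order Fuchsian equation has only algebraic solutions exactly when its monodromy group is finite. A suitable ratio of solutions then pulls the round metric of $S^2=\CP^1$ back to a metric with cone points. For three singular points on the sphere this leads to Schwarz's triangles and his list of algebraic hypergeometric equations. Klein showed that all other cases are pullbacks of these. With four singular points the exponents no longer determine the equation, and one has to find out which pullbacks exist and how many there are.

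\subsection{The Lam\'e case}
On $E=\C/\Lambda$, with origin $o$, consider
\begin{equation}\label{e:lame}
w''=\big(n(n+1)\wp(z)+B\big)w,\qquad n\in\R,\quad B\in\C .
\end{equation}
Equations are counted up to the scaling $(\Lambda,B)\sim(\lambda\Lambda,\lambda^{-2}B)$. We call $n$ the \emph{index}. By the symmetry $n\mapsto-1-n$ we may take $n\ge-\frac12$.

The equation descends to $X=E/\{\pm1\}\cong\CP^1$. There it has exponents $0,\frac12$ at the images $e_1,e_2,e_3$ of the half periods, and exponent difference
\[
\theta=n+\tfrac12
\]
at $o$. Write $M$ and $\wM$ for the monodromy groups on $E$ and on $X$, and $PM$ and $P\wM$ for their projective images. The group $\wM$ is generated by three reflections of order $2$, and $M$ is its subgroup of even words. So the four groups are finite or infinite together.

The history falls into three cases. For $n\in\frac12+\Z$ the answer goes back to Brioschi, Halphen and Crawford \cite{Cr}. For $n\in\Z$ the group $\wM$ is dihedral. Dahmen \cite{Da} counted the equations with given $P\wM$, and his conjectural count for given $\wM$ was proved by Chen--Kuo--Lin \cite{CKL} and by Wu \cite{Wu}. For $n\notin\frac12\Z$, Beukers and van der Waall \cite{BW} determined the possible pairs $(n,\wM)$; see also Maier \cite{Ma}. Nakanishi \cite{Na} and Chou \cite{Ch} proved existence by drawing dessins d'enfants.

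The full classification and enumeration is due to Chou, Wang and Wu \cite{CWW}. They start from the decomposition of a spherical torus into two balanced triangles, due to Eremenko, Mondello and Panov \cite[Theorems B and E]{EMP}. They then use the classification of spherical triangles \cite[\S3]{EMP}, with separate cases for zero, one or three integral angles, to remove hemispheres until a \emph{basic} triangle is left. Finally they list the basic triangles on the Platonic solids by exhaustion. Their later work \cite{CWW2} builds on the same decomposition.

\subsection{Summary of the theorem and its proof}
A \emph{half-turn} is a rotation of $S^2$ by $\pi$. Throughout, the subscript $j$ is read modulo $3$.

\begin{definition}
A \emph{frame} consists of three distinct points $P_0,P_1,P_2\in S^2$ and three half-turns $s_1,s_2,s_3$, where $s_j$ exchanges $P_{j-1}$ and $P_j$. Frames are taken up to rotation. The \emph{group} of the frame is $G=\langle s_1,s_2,s_3\rangle$.
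\end{definition}

In \S\ref{ss:tripod} we attach a number $n_0$ to each frame. From a frame and a triple $m\in\Z_{\ge0}^3$ we glue together a Lam\'e equation of index $n_0+m_1+m_2+m_3$ with $P\wM=G$. In these terms the results of \cite{CWW} read as follows.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item The Lam\'e equations with finite monodromy are exactly those obtained from a frame with finite group and a triple $m$. These frames are listed in Proposition \ref{p:frames}, and Proposition \ref{p:tripod} says when two choices give the same equation.

\item Finite monodromy occurs exactly for the $n>0$ in Table \ref{T:groups}, with the groups shown there. Each row occurs for every such $n$, and the last row for every $N\ge3$.

\item Let $0<n\notin\frac12\Z$ and $a=n-\lfloor n\rfloor$. For each row of Table \ref{T:groups} containing $n$, the number of equations is
\begin{equation}\label{e:count}
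\Big\lceil\, \frac d6\,\big(n(n+1)+a(1-a)\big)\Big\rceil .
\end{equation}

\item Let $n\in\Z_{>0}$ and $N\ge3$. The numbers of equations with $P\wM\cong D_N$ and with $\wM\cong D_N$ are respectively
\begin{gather}
\frac{n(n+1)}{12}\big(\Phi(N)-3\phi(N)\big)+\frac23\epsilon, \label{e:D1}\\
\frac{n(n+1)}{48}\Phi(N)-\frac12\big(a_n\phi(N)+b_n\phi(N/2)\big)+\frac23\epsilon. \label{e:D2}
\end{gather}
\end{enumerate}
\end{theorem}

Here $D_N$ has order $2N$, $\phi$ is Euler's function with $\phi(N/2)=0$ for odd $N$, and $\Phi(N)$ is the number of elements of order $N$ in $(\Z/N)^2$. Also $a_{2l}=a_{2l+1}=l(l+1)/2$ and $b_{2l-1}=b_{2l}=l^2$. Finally $\epsilon=1$ if $N=3$ and $n\equiv1\pmod3$, and $\epsilon=0$ otherwise.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|c|}
\hline
$n \bmod 1$ & $P\wM$ & $\wM$ & $PM$ & $M$ & $d$\\ \hline
$\pm1/4$ & $S_4$ & $G_{12}$ & $A_4$ & $\widehat{A}_4$ & $4$\\
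$\pm1/6$ & $S_4$ & $G_{13}$ & $S_4$ & $\widehat{S}_4$ & $9$\\
$\pm1/10,\ \pm3/10$ & $A_5$ & $G_{22}$ & $A_5$ & $\widehat{A}_5$ & $10$\\
$\pm1/6$ & $A_5$ & $G_{22}$ & $A_5$ & $\widehat{A}_5$ & $18$\\ \hline
$1/2$ & $K_4$ & $G(4,2,2)$ & $K_4$ & $\widehat K_4$ & \\
$0$ & $D_N$ & $D_N$ or $D_{2N}$ & $C_N$ & $C_N$ or $C_{2N}$ & \\ \hline
\end{tabular}
\medskip
\caption{The finite monodromy groups. $K_4$ is the Klein four-group, and a hat denotes the preimage in $\mathrm{SU}(2)$. Reflection groups are named as in \cite{ST}.}
\label{T:groups}
\end{table}

In \S\ref{ss:metric} and \S\ref{ss:tripod} we encode an equation by the cut locus of $o$ in $X$, which is a geodesic tripod. We use the lengths of its legs as coordinates. A frame fixes these lengths modulo $\pi$ and imposes no other condition. This makes both the classification of spherical triangles and the reduction to basic ones unnecessary.

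In \S\ref{ss:frames} we find the frames by multiplying a few permutations. In \S\ref{ss:count} we prove \eqref{e:count} without computing $n_0$ for any frame. For given $n$, only two values of $n_0$ are possible, and a symmetry tells us how often each occurs. Dahmen's formulas follow in \S\ref{ss:dahmen}. The proof uses only textbook facts, such as Gauss--Bonnet and the list of finite rotation groups. Section \ref{s:dessin} translates the result back into triangles and dessins.

\begin{remark}
The use of the cut locus, or Voronoi graph, is taken from \cite[\S4]{MP} and \cite[\S2]{EMP}; we prove the part we need. Proposition \ref{p:tripod} recasts the decomposition of \cite{EMP}, and the $m_j$ are the hemisphere numbers of \cite{CWW}. The angles $\psi_j$ below are, up to a factor, Leibon's edge invariants \cite{Le}. Their change of sign under a flip parallels the familiar rule for shear coordinates. The braid action on triples of reflections was studied by Dubrovin and Mazzocco \cite{DM}, where $4$, $10$ and $18$ appear as orbit lengths. The M\"obius inversion in \S\ref{ss:dahmen} follows \cite{Wu, CWW}. What this paper adds is the direct construction from leg lengths, the averaging argument, and the uniform formula \eqref{e:count}.
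\end{remark}

\section{The cut locus aspect}

\subsection{Spherical metrics}\label{ss:metric}

\begin{definition}
A \emph{pillow} of index $n$ is an oriented sphere $X$ with a metric of curvature $1$, having three unlabelled cone points of angle $\pi$ and a distinguished cone point $o$ of angle $2\pi\theta$, where $\theta=n+\frac12$. Isomorphisms are orientation preserving isometries that respect $o$. We write $A(X)$ for the automorphism group.
\end{definition}

By Gauss--Bonnet a pillow has area $2\pi n$. Hence \emph{its index is positive}. The following dictionary is classical.

\begin{lemma}\label{l:dict}
A pillow determines a Lam\'e equation of the same index, and $P\wM$ is its holonomy group. Every Lam\'e equation with finite monodromy comes from a pillow. If $P\wM$ is finite and not cyclic, this pillow is unique and
\[
A(X)=\{\lambda : \lambda\Lambda=\Lambda,\ \lambda^{-2}B=B\}/\{\pm1\}.
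\]
\end{lemma}

\begin{proof}
The double cover of $X$ branched at the four points is a torus $E=\C/\Lambda$ with origin $o$. Let $f$ be the developing map. Its Schwarzian derivative $\{f,z\}$ is an elliptic function, regular away from $o$. Near $o$, up to a rotation, $f$ is $z^{2n+1}$ times a unit. So $-\frac12\{f,z\}=n(n+1)\wp+B$ for some $B$, and $f$ is a ratio of solutions of \eqref{e:lame}.

Conversely, a finite $\wM$ preserves a positive Hermitian form on the solutions. Pull back the round metric by the ratio $f$ of an orthonormal basis. At a singular point, choose the basis to begin with the solution of larger exponent. Both basis vectors are then eigenvectors of the unitary local monodromy. Thus there is no logarithm, so $\theta\neq0$, and $f=\xi^{1/2}$ or $f=\xi^\theta$ in a local coordinate $\xi$. This gives a pillow. If $P\wM$ is not cyclic, then $\wM$ is irreducible and the form is unique up to scale. The equation then determines the metric, so the two have the same automorphisms.
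\end{proof}

\subsection{Tripods}\label{ss:tripod}

Fix a frame. The circle through $P_0,P_1,P_2$ has two centers on $S^2$. Let $Z$ be the one around which these points run counterclockwise. The radii $ZP_{j-1}$ and $ZP_j$ bound the $j$-th \emph{sector}. Let $g_j\colon[0,\infty)\to S^2$ be the unit speed geodesic that leaves $Z$ along the bisector of this sector. It runs around the great circle of points equidistant from $P_{j-1}$ and $P_j$, with $P_j$ on its left. This great circle contains both fixed points of $s_j$, and it avoids $\pm P_{j-1}$ and $\pm P_j$.

\begin{definition}
A \emph{tripod} $t$ is a frame together with lengths $\ell_1,\ell_2,\ell_3\ge0$ such that $s_j$ fixes $Q_j:=g_j(\ell_j)$. Its \emph{legs} are the paths $g_j|_{[0,\ell_j]}$. It is \emph{degenerate} if some $\ell_j=0$.
\end{definition}

If $\ell_j=0$, the $j$-th sector has angle $\pi$. For a given frame this is possible for at most one $j$.

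As $u$ goes from $0$ to $\ell_j$, the minor arc from $P_j$ to $g_j(u)$ turns steadily counterclockwise about $P_j$. Let $\pi\psi_j$ be the total angle, and let $T_j^+$ be the immersed triangle swept out. The arcs from $P_{j-1}$ sweep out its mirror image $T_j^-$. If $\ell_j=0$, both triangles reduce to arcs. Adding $\pi$ to $\ell_j$ replaces $Q_j$ by its antipode and adds $1$ to $\psi_j$. Hence the tripods on a given frame are parametrized by
\begin{equation}\label{e:m}
\psi_j=\psi_j^0+m_j,\qquad m\in\Z_{\ge0}^3,
\end{equation}
where $\psi_j^0\in[0,1)$ depends only on the frame. Put $n_0=\psi_1^0+\psi_2^0+\psi_3^0-\frac12$.

Glue $T_j^-$ to $T_j^+$ along the $j$-th leg, and $T_j^+$ to $T_{j+1}^-$ along $ZP_j$. The result is an immersed disc $\triangle$. Since $s_j$ exchanges the arcs $Q_jP_{j-1}$ and $Q_jP_j$, they form one geodesic side of $\triangle$ with midpoint $Q_j$. Fold each of the three sides at its midpoint by means of $s_j$. We obtain a pillow $X(t)$, in which $Q_j$ becomes $e_j$ and the three vertices become $o$. Its holonomy group is $G$, and
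\begin{equation}\label{e:theta}
\theta=\psi_1+\psi_2+\psi_3,\qquad\text{that is,}\qquad n=n_0+m_1+m_2+m_3 .
\end{equation}

The triangles $T_j^+$ and $s_jT_j^-$ both have apex $P_j$ and are adjacent along $P_jQ_j$. Measuring angles counterclockwise, we get
\begin{equation}\label{e:psi}
\angle\, Z\,P_j\,(s_jZ)\equiv2\pi\psi_j \pmod{2\pi}.
\end{equation}
So $s_j$ takes the direction of $Z$ at $P_{j-1}$ to the direction of $Z$ at $P_j$, turned by $2\pi\psi_j$. Composing the three half-turns, we see that
\begin{equation}\label{e:c}
c:=s_3s_2s_1\ \text{ is the rotation about $P_0$ by $2\pi\theta$.}
\end{equation}

We use two moves on $(P_0,P_1,P_2;\,s_1,s_2,s_3)$:
\begin{align*}
\text{the \emph{shift}, to}\quad &(P_1,P_2,P_0;\ s_2,s_3,s_1),\\
\text{the \emph{flip}, to}\quad &(P_0,P_1,s_2P_0;\ s_1,s_2s_3s_2,s_2).
\end{align*}
The flip preserves $c$ and $G$, and it gives a frame whenever $s_2P_0\ne P_0$. The shift acts on all tripods by relabelling the legs. We let the flip act on tripods with $\ell_2=0$, by $(\ell_1,0,\ell_3)\mapsto(\ell_1,\ell_3,0)$.

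\begin{proposition}\label{p:tripod}
Every pillow $X$ is isomorphic to some $X(t)$. The tripods $t$ giving $X$ form one class under shifts and flips of degenerate tripods. Either there are $3/|A(X)|$ of them, all nondegenerate, or there are $6/|A(X)|$, all degenerate.
\end{proposition}

\begin{proof}
Lift the metric to $E$, where it is smooth away from $o$. Put $\delta=\dist(o,\cdot)$. A \emph{spoke} at $x\ne o$ is a shortest path from $x$ to $o$. Let $v(x)$ be the number of spokes at $x$, and let $\Gamma=\{x:v(x)\ge2\}$.

\smallskip
\emph{Step 1: the local picture.} Fix $x\neq o$ and a branch of $f$ at $x$. The exponential map extends $f^{-1}$ to a local isometry $\iota\colon D\to E\setminus\{o\}$, where $D$ is the open disc about $f(x)$ of radius $\min(\delta(x),\pi)$. Since $\iota$ preserves lengths, it extends continuously to $\overline D$. If $\delta(x)\ge\pi$, this gives a nonconstant holomorphic map $S^2\to E$, which is impossible. Hence $\delta<\pi$.

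The spokes at $x$ are the images of the radii ending in $\iota^{-1}(o)$. Near a point $p\in\iota^{-1}(o)$ we have $\delta\circ\iota=\dist(p,\cdot)$, as one sees by developing the cone at $o$. So $\iota^{-1}(o)$ is discrete, and hence is a finite set $\{p_1,\dots,p_v\}\subset\partial D$.

Let $y$ be near $x$. Then $\iota$ maps the minor arc from $f(y)$ to $p_l$ to a path from $y$ to $o$. Conversely, by compactness any spoke at $y$ is close to a spoke at $x$, so it develops to a minor arc with the same end $p_l$. Thus the spokes at $y$ correspond to those $p_l$ which are nearest to $f(y)$. There are two cases.
\begin{itemize}
\item If $v(x)=1$, then $v=1$ near $x$. The spokes vary continuously there, and the spoke at $x$ extends beyond $x$ to a longer spoke.
\item If $v(x)\ge2$, then near $x$ the set $\Gamma$ consists of the $v(x)$ geodesic arcs from $x$ that bisect the angles between consecutive spokes. On these arcs $v=2$ away from $x$.
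\end{itemize}

\smallskip
\emph{Step 2: the tree.} Since $\Gamma$ avoids a neighborhood of $o$, Step 1 shows that it is a finite geodesic graph. It also shows that every point lies on a spoke starting on $\Gamma$. A shortest path has no corner, so $v=1$ at interior points of spokes. Sliding along spokes therefore contracts $E\setminus\Gamma$ to $o$, compatibly with the involution $z\mapsto-z$. The image $\overline\Gamma$ of $\Gamma$ in the sphere $X$ thus has contractible complement, so it is a tree.

At a half period the involution pairs each spoke with the opposite one. Hence $e_j\in\overline\Gamma$, with valence $v/2$. All other points of $\overline\Gamma$ have valence $v\ge2$. So the leaves are among $e_1,e_2,e_3$, and there are two possibilities.
\begin{enumerate}
\item[(a)] $\overline\Gamma$ has the three leaves $e_1,e_2,e_3$ and one branch point, where $v=3$.
\item[(b)] $\overline\Gamma$ is an arc joining two of the $e_j$ through the third, where $v=4$.
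\end{enumerate}
At all other points of $\overline\Gamma$ we have $v=2$.

\smallskip
\emph{Step 3: from pillows to tripods.} A \emph{marking} of $X$ is a point $Z\in E$ with $v(Z)\ge3$ together with three of its spokes, numbered $0,1,2$ counterclockwise, all taken modulo the involution. There are $3$ markings in case (a), and $4\cdot3/2=6$ in case (b).

Develop the three spokes of a marking to get points $P_0,P_1,P_2$. Suppose the $j$-th sector contains no fourth spoke. Follow the edge of $\Gamma$ that bisects it up to the first half period, at distance $\ell_j$ along the edge. This edge develops along $g_j$. By Step 1 the developed ends of its two spokes are locally constant, so they stay at $P_{j-1}$ and $P_j$. At the half period the involution exchanges the two spokes, and it develops to a half-turn $s_j$. If instead the sector contains a fourth spoke, its two bounding spokes are opposite. We then put $\ell_j=0$ and let $s_j$ be the half-turn about $Z$.

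This defines a tripod $t$, degenerate exactly in case (b), whose legs trace out $\overline\Gamma$ once. The spokes starting on the legs cover $X$, and distinct spokes meet only at their ends. So the triangles $T_j^\pm$ tile $X$ with the gluings prescribed above, and $X\cong X(t)$. Renumbering the spokes shifts $t$. In case (b), with $\ell_2=0$, the four spokes end at $P_0,P_1,s_2P_0,P_2$ in this order, and choosing the first three gives the flip of $t$. This accounts for all markings.

\smallskip
\emph{Step 4: every tripod comes from a marking.} Given $t$, define a function $h$ on each $T_j^\pm$ as the distance to the apex along the sweeping arcs. It descends to a continuous function on $X(t)$. Along any path $h$ decreases at most at unit speed. It does so at unit speed only along the sweeping arcs, which are transverse to the legs. Hence $h$ is the distance to $o$, and the spokes are the lifts of these arcs. So $\overline\Gamma$ is the union of the legs, and the radii $ZP_j$ form a marking whose tripod is $t$.

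By Step 3, two markings of $X$ give the same tripod exactly when an automorphism carries one to the other. The group $A(X)$ acts freely on markings, because an orientation preserving isometry of $E$ that fixes a spoke is the identity. The counts follow.
\end{proof}

The group of a frame is never cyclic, since $s_1=s_2$ would give $P_2=P_0$. So by Lemma \ref{l:dict} and Proposition \ref{p:tripod}, Lam\'e equations with finite monodromy correspond bijectively to the classes of tripods with finite group.

\subsection{Frames with finite monodromy}\label{ss:frames}

Fix $n$ modulo $1$. By \eqref{e:theta} and \eqref{e:c}, a frame has $n_0\equiv n\pmod 1$ exactly when $c$ is the rotation about $P_0$ by $2\pi(n+\frac12)$.

\begin{proposition}\label{p:frames}
The frames with finite group and $n_0\equiv n\pmod1$ are the following.
\begin{enumerate}
\item For $n\in\frac12+\Z$, the $s_j$ have mutually perpendicular axes, $G=K_4$, and $P_0$ is any point off these axes.
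\item For $n\in\Z$, the $P_j$ divide a great circle into arcs of lengths $2\pi\alpha_j$, where the $\alpha_j$ are any positive rationals with sum $1$. The half-turn $s_j$ fixes the midpoint of the $j$-th arc. Here $G=D_N$, where $N\ge3$ is the least common denominator of the $\alpha_j$.
\item For $n\notin\frac12\Z$, the pair $(n,G)$ is in one of the first four rows of Table \ref{T:groups}. The frames correspond to the factorizations $c=s_3s_2s_1$ into involutions generating $G$, up to conjugation by powers of $c$. There are $d$ of them, as listed in Table \ref{T:frames}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $c=1$. So $s_2s_1=s_3$ is an involution, and $G=K_4$. The points $P_0$, $s_1P_0$, $s_3P_0$ are distinct exactly when $P_0$ is off the axes.

(2) Here $c$ is a half-turn, and $u=s_3s_2=cs_1$ is not the identity, because $s_1$ moves $P_0$. A product of two distinct half-turns is a rotation about the common perpendicular of their axes. So the axes of $c,s_1,s_2,s_3$ all meet the equator of $u$, which therefore contains the $P_j$. Conversely, any three distinct points on a great circle, with the half-turns about the midpoints of the arcs, form a frame in which $c$ is a half-turn. The products $s_{j+1}s_j$ are rotations by $2\pi(\alpha_j+\alpha_{j+1})\equiv-2\pi\alpha_{j+2}$. This gives the condition for finiteness and the group.

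(3) Here $c$ has order $q\ge3$. The group $G$ does not preserve $\{\pm P_0\}$, since the orbit of $P_0$ has at least three points. So $G$ is not dihedral. It is not $A_4$, which is not generated by involutions. Hence $(G,q)$ is $(S_4,4)$, $(S_4,3)$, $(A_5,5)$ or $(A_5,3)$. As $q$ is the denominator of $n+\frac12$, these are the four rows.

In each case $G$ is unique up to conjugacy in $\mathrm{SO}(3)$ and is its own normalizer. Its poles of order $q$ form one orbit. We may therefore fix $G$ and $P_0$, and thereby $c$. The only rotations left are the powers of $c$.

Every generating factorization gives a frame, with $P_1=s_1P_0$ and $P_2=s_2P_1$. Indeed, suppose that two of the points coincide. After a shift we may assume $s_1P_0=P_0$. Then $s_3s_2=cs_1$ is a nontrivial rotation about $P_0$. So $s_2$ and $s_3$ reverse its axis, and $G$ preserves $\{\pm P_0\}$. This is false for $S_4$ and $A_5$.

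It remains to list the factorizations. Identify $G$ with a permutation group so that $c=(12\cdots q)$. If $q$ is odd, every factorization generates $G$. Otherwise it would generate $D_3$ or $D_5$, where a product of three involutions is an involution. If $q=4$, then by parity one or three of the $s_j$ are transpositions. In the first case they lie in a group of order $8$. In the second case they act transitively, and so generate $S_4$.

Table \ref{T:frames} gives the possible $s_1$ up to conjugation by powers of $c$, together with $u=cs_1=s_3s_2$. For odd $q$, the element $s_2$ can be any involution other than $u$ that inverts $u$. In each case listed, the number of these equals the order of $u$. For $q=4$, the cycle $(134)$ is a product of two transpositions in three ways. The element $(14)(23)$ is such a product in two ways, and these are conjugate under $c^2$, which commutes with $(13)$. No other $s_1$ in the table commutes with a nontrivial power of $c$.
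\end{proof}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}
\hline
$G$ & $c$ & $s_1$ & $cs_1=s_3s_2$ & $d$\\ \hline
$S_4$ & $(1234)$ & $(12)$, $(13)$ & $(134)$, $(14)(23)$ & $3+1$\\ \hline
$S_4$ & $(123)$ & $(12)$, $(12)(34)$, $(14)$ & $(13)$, $(134)$, $(1423)$ & $2+3+4$\\ \hline
$A_5$ & $(12345)$ & $(14)(23)$, $(12)(34)$, & $(15)(24)$, $(135)$, & $2+3$\\
 & & $(13)(24)$ & $(14325)$ & ${}+5$\\ \hline
$A_5$ & $(123)$ & $(12)(45)$, & $(13)(45)$, & $2$\\
 & & $(12)(34)$, $(12)(35)$, & $(134)$, $(135)$, & ${}+3+3$\\
 & & $(14)(25)$, $(15)(24)$ & $(14253)$, $(15243)$ & ${}+5+5$\\ \hline
\end{tabular}
\medskip
\caption{The octahedral and icosahedral frames. Permutations are composed from right to left.}
\label{T:frames}
\end{table}

This proves Theorem \ref{t:main}(1). We now read off the other three groups.

Write $f=w_1/w_2$ on the interior of $\triangle$, and view points of $S^2=\CP^1$ as lines in $\C^2$. The monodromy of the vector $(w_1,w_2)$ around $e_j$ has eigenvalues $\pm1$, and it fixes the value of this vector at $e_j$. So it is the unitary reflection $\gamma_j$ that fixes the line $Q_j$ pointwise. Thus
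\begin{equation}\label{e:gamma}
\wM=\langle\gamma_1,\gamma_2,\gamma_3\rangle,\qquad M=\langle\gamma_2\gamma_1,\ \gamma_3\gamma_2\rangle\subset\mathrm{SU}(2).
\end{equation}

Let $n\notin\Z$. The group $PM=\langle s_2s_1,s_3s_2\rangle$ has index at most $2$ in $G$. It equals $G$ for $K_4$ and for $A_5$. For $S_4$ it is $A_4$ exactly when all the $s_j$ are odd, that is, when $q=4$. In every case $PM$ contains a half-turn, and a lift of a half-turn to $\mathrm{SU}(2)$ has square $-I$. So $M$ is the full preimage of $PM$. Then $\wM=M\cup\gamma_1M$ has order $48$, $96$, $240$ or $16$, and is the group called $G_{12}$, $G_{13}$, $G_{22}$ or $G(4,2,2)$ in \cite{ST}. The case $n\in\Z$ is treated in \S\ref{ss:dahmen}.

\subsection{Counting by averaging}\label{ss:count}

Call a tripod \emph{short} if all $\psi_j\le1$. A frame carries one short tripod, or two if some $\psi_j^0=0$.

\begin{lemma}\label{l:two}
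The index $\nu$ of a short tripod satisfies $0<\nu<2$. The reversed frame $(P_0,P_2,P_1;\,s_3,s_2,s_1)$ carries a short tripod of index $2-\nu$.
\end{lemma}

\begin{proof}
The reversed frame has center $-Z$, and in it $s_j$ leads from $P_j$ to $P_{j-1}$. The angle \eqref{e:psi} belonging to $s_j$ becomes
\[
\angle\,(-Z)\,P_{j-1}\,(-s_jZ)\equiv\angle\, Z\,P_{j-1}\,(s_jZ)\equiv\angle\,(s_jZ)\,P_j\,Z\equiv-2\pi\psi_j ,
\]
where the middle step applies $s_j$. By \eqref{e:m}, the reversed frame carries a tripod with parameters $1-\psi_j$. Its index is $2-\nu$. Both $\nu$ and $2-\nu$ are positive by Gauss--Bonnet.
\end{proof}

In particular, each $K_4$ frame or its reverse carries a tripod of index $\frac12$. Lengthening a leg, we obtain a family of equations with two real parameters for every $n\in\frac12+\Z_{\ge0}$.

Now fix $n=k+a$, with $k\in\Z_{\ge0}$ and $0<a<1$, in one of the first four rows of Table \ref{T:groups}. Choose one of the $d$ frames uniformly at random, and then one of its short tripods uniformly at random.

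\begin{lemma}\label{l:mean}
Each $\psi_j$ has mean $\frac12$. Hence the index $\nu$ has mean $1$.
\end{lemma}

\begin{proof}
The shift permutes the $d$ frames, so the three means are equal. The flip is an invertible operation on the generating factorizations of $c$. By Proposition \ref{p:frames}(3) it too permutes the $d$ frames. Let primes refer to the flipped frame. We claim that
\begin{equation}\label{e:flip}
\psi_3'\equiv-\psi_2\pmod1 .
\end{equation}

Let $s,s'$ be half-turns not fixing a point $P$. Each determines a great circle through $P$ and its own fixed points. Let $\pi[s,s']_P$ be the counterclockwise angle at $P$ from the first circle to the second, so that $[s,s']_P\in\R/\Z$. The angle of $\triangle$ at $P_j$ gives $[s_{j+1},s_j]_{P_j}\equiv\psi_j+\psi_{j+1}$. Also $\theta'\equiv\theta$, by \eqref{e:c}. Therefore
\begin{align*}
\theta-\psi_3'\equiv[s_2s_3s_2,s_1]_{P_1}
&=[s_2s_3s_2,s_2]_{P_1}+[s_2,s_1]_{P_1}\\
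&=[s_3,s_2]_{P_2}+[s_2,s_1]_{P_1}\equiv\theta+\psi_2 ,
\end{align*}
where we moved the first bracket by the rotation $s_2$. This proves \eqref{e:flip}.

On a given frame, the mean of $\psi_j$ is $\psi_j^0$ if this is nonzero, and $\frac12$ otherwise. By \eqref{e:flip}, the mean of $\psi_2$ on a frame and the mean of $\psi_3$ on its flip add up to $1$. Averaging over the frames proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
By Lemma \ref{l:two}, $\nu$ is $a$ or $a+1$. By Lemma \ref{l:mean}, these values have probabilities $a$ and $1-a$ respectively. A short tripod can then be lengthened to index $n$ in $\binom{k+2}2$ or $\binom{k+1}2$ ways respectively.

A nondegenerate tripod is a lengthening of every short tripod on its frame. A degenerate one is a lengthening of just one of the two. So $d$ times the mean number of lengthenings is the number of tripods of index $n$, with the degenerate ones given weight $\frac12$. By Proposition \ref{p:tripod}, each pillow contributes $3/|A(X)|$ to this number. Hence
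\[
\mu:=\sum_X\frac1{|A(X)|}=\frac d3\left(a\binom{k+2}2+(1-a)\binom{k+1}2\right)=\frac d6(k+1)(k+2a).
\]
Note that $(k+1)(k+2a)=n(n+1)+a(1-a)$.

By Lemma \ref{l:dict}, $A(X)$ is trivial unless $B=0$ and $\Lambda$ is square or hexagonal. In those two cases it has order $2$ and $3$. So the number of equations exceeds $\mu$ by $0$, $\frac12$, $\frac23$ or $\frac76$. In every row the integers $d$ and $2ad$ have a common factor $2$ or $3$. Thus $\mu$ lies in $\frac13\Z$ or in $\frac12\Z$, which rules out $\frac76$. The number of equations is therefore $\lceil\mu\rceil$.
\end{proof}

Since $\mu>0$, this also completes the proof of Theorem \ref{t:main}(2) for $n\notin\Z$.

\subsection{The integral case and Dahmen's formulas}\label{ss:dahmen}

Take a frame as in Proposition \ref{p:frames}(2). Place $Z$ at $0\in\CP^1$, so that the $P_j$ lie on the unit circle and $P_j=e^{2\pi i\alpha_j}P_{j-1}$. Each leg runs along a meridian and ends on the equator. So $\psi_j^0=\frac12$ and $n_0=1$, and
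\[
m_1+m_2+m_3=n-1,\qquad Q_j=e^{\pi i(\alpha_j+m_j)}P_{j-1},\qquad
\gamma_j=\begin{pmatrix}0&Q_j\\ Q_j^{-1}&0\end{pmatrix}.
\]
By \eqref{e:gamma}, $M$ is generated by the matrices $\operatorname{diag}(\zeta_j,\zeta_j^{-1})$, where
\begin{equation}\label{e:zeta}
\zeta_j=Q_{j+2}/Q_{j+1}=e^{\pi i(n-m_j-\alpha_j)} .
\end{equation}
Thus $M$ and $PM$ are cyclic, $\wM\cong D_{|M|}$, and $P\wM\cong D_{|PM|}$. The choice $\alpha=(1,1,N-2)/N$ gives $|PM|=N$ for any $N\ge3$. This completes the proof of Theorem \ref{t:main}(2).

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
No tripod is degenerate, so the equations are the orbits of the pairs $(\alpha,m)$ under the shift. A fixed pair has $\alpha_j=\frac13$ and $m_j=\frac{n-1}3$. It exists only for $n\equiv1\pmod3$, and then $|M|=|PM|=3$ by \eqref{e:zeta}. In both counts, the number of equations is therefore one third of the number of pairs, plus $\frac23\epsilon$. Let $W=n(n+1)/2=2a_n+b_n$ be the number of triples $m$.

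Let $N\geq1$. The order of $PM$ divides $N$ exactly when the $k_j=N\alpha_j$ are integers. They are positive with sum $N$, so there are $W(N^2-3N+2)/2$ such pairs. M\"obius inversion sends $N^2$ to $\Phi(N)$ and $N$ to $\phi(N)$. It sends a function depending only on the parity of $N$ to one that vanishes for $N\ge3$. This gives \eqref{e:D1}.

By \eqref{e:zeta}, the order of $M$ divides $N$ exactly when, in addition,
\[
k_j\equiv N(n-m_j)\pmod 2\qquad\text{for all }j .
\]
For even $N$ all the $k_j$ must be even, and the number of pairs is
\[
W\frac{(N-2)(N-4)}8=\frac W8N^2-\frac32\Big(a_nN+b_n\frac N2\Big)+W .
\]

Now let $N$ be odd. The numbers $n-m_j$ have sum $2n+1$, so one or three of them are odd. If only a prescribed one is odd, the $\lfloor m_j/2\rfloor$ are arbitrary nonnegative integers with sum $\lfloor n/2\rfloor-1$. This gives $a_n$ triples $m$, each with $(N-1)(N-3)/8$ choices of the $k_j$. For each of the other $W-3a_n$ triples all the $k_j$ are odd, which leaves $(N^2-1)/8$ choices. The number of pairs is
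\[
3a_n\frac{(N-1)(N-3)}8+(W-3a_n)\frac{N^2-1}8=\frac W8N^2-\frac32a_nN+\Big(\frac32a_n-\frac W8\Big).
\]
By M\"obius inversion, for $N\ge3$ there are $\frac W8\Phi(N)-\frac32\big(a_n\phi(N)+b_n\phi(N/2)\big)$ pairs with $|M|=N$. This gives \eqref{e:D2}, and the proof of Theorem \ref{t:main} is complete.
\end{proof}

\section{Basic triangles and dessins d'enfants}\label{s:dessin}

This section compares the theorem with the form it takes in \cite{CWW}. It is not used in the proof.

\subsection{Tripods and basic triangles}
The disc $\triangle$ is a spherical triangle with angles $\pi(\psi_j+\psi_{j+1})$. The conditions $\psi_j\ge0$ are the triangle inequalities for these angles. So $\triangle$ is balanced in the sense of \cite{EMP}, and it is semibalanced when the tripod is degenerate. Lengthening a leg by $\pi$ adds two quarter spheres, that is, it attaches a hemisphere to a side. The basic triangles of \cite{CWW} are thus the tripods with $m=0$, and Proposition \ref{p:frames} lists them with labelled vertices.

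At index $n_0+r-1$ a frame carries $r(r+1)/2$ tripods. If the frame is invariant under the shift, these give $\lceil r(r+1)/6\rceil$ equations. For the two semibalanced triangles on the cube, which are isosceles, the flip identifies $(m_1,0,m_3)$ with $(m_3,0,m_1)$ and lowers the count by $\lfloor r/2\rfloor$. These are the entries of the counting table in \cite[\S2.2]{CWW}, and \eqref{e:count} is their sum for given $n$ and $G$.

\begin{remark}
Lemma \ref{l:mean} gives an independent check that the exhaustive search in \cite{CWW} missed nothing. Give a basic triangle weight $1$ if it is regular, $\frac32$ if it is semibalanced, and $3$ otherwise. By \S\ref{ss:count}, the basic triangles of index $a<1$ with a given group must have total weight $ad$. The list in \cite{CWW} has exactly these totals:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{solid} & a & \text{total weight}\\ \hline
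\text{octahedron} & \frac14,\ \frac34 & 1,\ 3\\
\text{cube} & \frac16,\ \frac56 & \frac32,\ \frac{15}2\\
\text{icosahedron} & \frac1{10},\ \frac3{10},\ \frac7{10},\ \frac9{10} & 1,\ 3,\ 7,\ 9\\
\text{dodecahedron} & \frac16,\ \frac56 & 3,\ 15
\end{array}
\]
\end{remark}

\subsection{Dessins and conformal structures}
Let $n\notin\frac12+\Z$, and let $J\colon S^2\to S^2/G$ be the quotient map. The map $J\circ f$ is single valued on $X(t)$. The points $P_j$ and $Q_j$ have nontrivial stabilizers in $G$, so $J\circ f$ is branched only over the three branch values of $J$. It is therefore a Belyi map, namely Klein's pullback map. As in \cite[\S3]{CWW}, its dessin is obtained by pulling the dessin of $J$ back to $\triangle$ and folding the sides. The dessin determines $J\circ f$, and hence $\Lambda$ and $B$ up to scaling, through $-\frac12\{f,z\}=n(n+1)\wp+B$.

\begin{example}
For $n=\frac{13}{10}$ we have $d=10$, $k=1$ and $a=\frac3{10}$. Then $\mu=\frac{10}6\cdot2\cdot\frac85=\frac{16}3$. So there are six equations, one of them with $B=0$ on the hexagonal torus. They correspond to the six dessins drawn in the appendix of \cite{CWW}.
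\end{example}

\end{document}
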